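\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\rd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\opL}{\mathsf L}
\newcommand{\opB}{\mathsf B}
\newcommand{\opX}{\mathsf X}
\newcommand{\opY}{\mathsf Y}
\newcommand{\step}[1]{\medskip\noindent\textbf{\# Step #1.}\par\smallskip}

\title{Exact tails and relaxation front for a fibre lay-down process\\ on a moving conveyor belt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the behaviour at infinity of the stationary state of the kinetic Fokker-Planck equation for fibre lay-down on a moving belt. No closed form is known for this non-equilibrium state, and (Bouin et al., 2017) left open whether it lies between two powers of the Gibbs factor $e^{-V}$. We prove that it does. For potentials growing like $|x|^s$, $s>1$, we obtain much more: a pointwise equivalent, uniform in the position angle and the fibre angle, for every noise strength and every belt speed below the lay-down speed. The leading exponent is an integral along pursuit curves. We deduce that solutions converge to the stationary state in relative error inside an explicit expanding ellipse, and are negligible compared with it outside. For linear potentials we identify the exponent through a Hamilton-Jacobi equation.
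\end{abstract}

\noindent{\bf AMS Class. No:} 35B40, 35C20, 35Q84, 60J60

\section{Introduction}

A non-woven textile is made by blowing endless polymer fibres through turbulent air onto a conveyor belt, where they settle in loops. The quality of the web depends on how the material spreads around the point below the nozzle. The model of G\"otz et al.\ \cite{GKMW} follows the point $x\in\RR^2$ where a fibre meets the belt, and its direction $\tau(\alpha)=(\cos\alpha,\sin\alpha)$:
\[
\rd x_t=(\tau(\alpha_t)+\kappa e_1)\,\rd t,\qquad
\rd\alpha_t=-\tau^\perp(\alpha_t)\cdot\nabla V(x_t)\,\rd t+\sqrt{2D}\,\rd B_t .
\]
Here $\tau^\perp=\partial_\alpha\tau$, $B$ is a Brownian motion, $V$ is the coiling potential and $\kappa$ is the ratio of the belt speed to the lay-down speed. Throughout, $D>0$ and $0<\kappa<1$ are fixed. The density of the process solves
\begin{equation}\label{FP}
\partial_tf=\opL f:=D\partial_{\alpha\alpha}f+\partial_\alpha(\tau^\perp\cdot\nabla V\,f)-(\tau+\kappa e_1)\cdot\nabla_xf .
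\end{equation}
By a \emph{stationary state} we mean a time-independent probability density solving \eqref{FP}.

For a belt at rest the stationary state is proportional to $e^{-V}$, and convergence to it was studied in \cite{GK,DKMS}. For a moving belt, Bonilla et al.\ \cite{BGKMW} analysed the limit of large noise. Kolb, Savov and W\"ubker \cite{KSW} proved that there is a unique stationary state $F$, and geometric ergodicity, under \textbf{(H2)} below. Bouin, Hoffmann and Mouhot \cite{BHM} obtained hypocoercive estimates with explicit rates for small $\kappa$. The central difficulty in \cite{BHM} is that $F$ is unknown. Section 5 of that paper asks whether, for some $\sigma_1,\sigma_2>0$,
\begin{equation}\label{question}
e^{-\sigma_1V(x)}\le F(x,\alpha)\le e^{-\sigma_2V(x)}\qquad\text{for large }|x|.
\end{equation}

The same difficulty arises for other kinetic equations out of equilibrium. For the run-and-tumble equation in one dimension, Calvez, Raoul and Schmeiser \cite{CRS} found an equivalent of the stationary state at infinity by solving a Milne problem. In higher dimension existence and convergence are known \cite{MW,EY}. For unbounded velocities, \cite{BEZ} proves tail bounds with different exponents and takes the precise tail as a hypothesis for its $L^2$ theory. Our aim is to compute $F$ at infinity up to a factor $1+o(1)$, without any smallness assumption.

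We use the following hypotheses, with $r=|x|$ and $a=|\nabla V|$.
\begin{itemize}
\item[] \textbf{(H1)} \textit{Regularity}: $V\in C^2(\RR^2)$ and $V\to+\infty$ at infinity.
\item[] \textbf{(H2)} \textit{Strong confinement}: $a\to\infty$, $a=o(V)$ and $|\nabla^2V|=o(a)$ at infinity.
\item[] \textbf{(H3)} \textit{Symmetry}: $V$ is radial for $r\ge R_0\ge1$, with $V'>0$ and $a(\rho)\le Ca(r)$ for $R_0\le\rho\le r$.
\item[] \textbf{(H4)} \textit{Power growth}: $V$ is radial and smooth for $r\ge R_0\ge 1$, and for some $s>1$ we have $V'\ge cr^{s-1}$ and $|V^{(k)}|\le C_kr^{s-k}$ for all $k\ge1$.
\end{itemize}
Hypothesis \textbf{(H4)} implies \textbf{(H2-3)}. It holds for the standard potentials $K(1+|x|^2)^{s/2}$ with $s>1$. The case $s=1$ is covered by Theorem \ref{thm:linear}.

Let $n=\nabla V/a$, and let $\theta\in[-\pi,\pi]$ be the angle from $n$ to $\tau$. Under \textbf{(H3)} we have $n=(\cos\psi,\sin\psi)$ and $\theta=\alpha-\psi$, where $\psi$ is the polar angle of $x$. Heuristically, a fibre gets far away by staying close to the unstable direction $\tau=n$, and the probability of doing so decays at rate $a$. Its position then follows the vector field
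\[
\opX:=(n+\kappa e_1)\cdot\nabla .
\]
The integral curves of $\opX$, run backwards, are the classical \emph{pursuit curves} of a swimmer heading for the origin across a current. Let $\Psi(\rho;x)$ be the polar angle at which the curve through $x$ crosses the circle of radius $\rho$. We call $\omega(x):=\Psi(R_0;x)\in\S^1$ the \emph{label} of the curve, and set
\begin{equation}\label{defW}
\opX^{-1}f(x):=\int_{R_0}^{r}\frac{f(\rho,\Psi(\rho;x))}{1+\kappa\cos\Psi(\rho;x)}\,\rd\rho ,\qquad W:=\opX^{-1}a .
\end{equation}
For a function $S(x)$, define $q=q[S]$ and $w=w[S]$ by
\[
\nabla S=a\big((1-q)\,n+w\,n^\perp\big).
\]
We shall see that $q[W]$ and $w[W]$ are bounded and that $q[W]\le\nu$, where
\[
\nu:=\frac{\kappa}{1+\kappa}<\frac12 .
\]
With $(q,w)=(q[W],w[W])$, the \emph{angular profile} is
\begin{equation}\label{defPhi}
\Phi(x,\cdot):=\exp\Big(\frac{D}{2a}\partial_{\theta\theta}\Big)\Phi_0,\qquad
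\Phi_0(\theta):=\Big(\cos\frac\theta2\Big)^{-2q}e^{w\theta}\quad(|\theta|<\pi).
\end{equation}
In other words, $\Phi$ is the periodic extension of $\Phi_0$ convolved with a Gaussian of variance $D/a$. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \textbf{(H1)} and \textbf{(H4)}, and let $F$ be the unique stationary state. Let $S=W+O(|x|)$ be the function defined in \eqref{iteration} by $\lfloor 1/(s-1)\rfloor+1$ further explicit integrations along pursuit curves. There is a continuous function $\Omega:\S^1\to(0,\infty)$ such that
\begin{equation}\label{equiv}
F(x,\alpha)=\big(\Omega(\omega(x))+o(1)\big)\,\Phi(x,\theta)\,e^{-S(x)}\qquad\text{as }|x|\to\infty,
\end{equation}
uniformly in $\psi$ and $\alpha$.
\end{theorem}

For $s>2$ one integration suffices, and $S=W+\opX^{-1}\big(\kappa w\sin\psi/r-D(q/2+w^2)\big)$ with $q=q[W]$, $w=w[W]$. If $x\to\infty$ outside a cone around the downstream direction $e_1$, then $\omega(x)\to\pi$. There, \eqref{equiv} contains a single unknown constant, $\Omega(\pi)$. The other values of $\Omega$ are seen only near the downstream axis, at angles $|\psi|\lesssim r^{-\nu}$. The spatial density follows from Cauchy's beta integral:
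\[
\int_{\S^1}\Phi\,\rd\theta=\frac{2^{1+2q}\,\pi\,\Gamma(1-2q)}{|\Gamma(1-q+iw)|^2}.
\]

\begin{remark}\label{rem:quad}
For $V=|x|^2/2$ the exponent is
\[
W(x)=\frac{|x|^2}{4}+\frac{(|x|-\kappa x_1)^2}{4(1-\kappa^2)}+O(1).
\]
It does not depend on $D$, and it is not a quadratic form. On the two half-axes, with $k=\pm\kappa$,
\begin{equation}\label{axis}
\int_{\S^1}F(\pm re_1,\alpha)\,\rd\alpha\sim C_\pm\, r^{\frac{3D^2k}{8(1+k)^2}}\exp\Big(-\frac{r^2}{2(1+k)}+\frac{Dk\,r}{2(1+k)^2}\Big).
\end{equation}
\end{remark}

The construction behind Theorem \ref{thm:main} also shows where equilibrium has been reached at a given time. Set
\[
T(x):=\frac{|x|-\kappa x_1}{1-\kappa^2},\qquad \Delta(x):=1+\int_{R_0}^{\max(|x|,R_0)}\frac{\rd\rho}{a(\rho)} .
\]
Then $\opX T=1$, and $\{T\le t\}$ is the ellipse $(x_1-\kappa t)^2+x_2^2/(1-\kappa^2)\le t^2$.

\begin{theorem}\label{thm:front}
Assume \textbf{(H1)} and \textbf{(H4)}. There is $\lambda_0>0$ with the following property. If $f$ solves \eqref{FP} and $f(0)$ is a bounded, compactly supported probability density, then for all $t\ge0$, all $(x,\alpha)$ and all $\lambda>0$,
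\[
\Big|\frac{f(t,x,\alpha)}{F(x,\alpha)}-1\Big|\le e^{-\lambda_0(t-T(x))+C\Delta(x)},\qquad
\frac{f(t,x,\alpha)}{F(x,\alpha)}\le e^{-\lambda(T(x)-t)+C_\lambda\Delta(x)} .
\]
The constants $C$ and $C_\lambda$ may depend on $f(0)$.
\end{theorem}

Thus $f/F$ passes from $0$ to $1$ across the boundary of the ellipse. The width of this front is bounded for $s>2$, at most logarithmic for $s=2$, and $O(t^{2-s})$ for $s<2$.

The next two theorems answer \eqref{question} in both settings of \cite{BHM}, namely gradients tending to infinity and bounded gradients.

\begin{theorem}\label{thm:bounds}
Assume \textbf{(H1-2)}. There is a unique stationary state, and \eqref{question} holds for all $\sigma_1>1/(1-\kappa)$ and $\sigma_2<1/(1+\kappa)$. If \textbf{(H3)} holds as well, then $\log F=-(1+o(1))W$ at infinity, and neither threshold can be improved.
\end{theorem}

For a constant $a>0$, a unit vector $n$ and $p\in\RR^2$, let $H(n,p)$ be the principal eigenvalue of the operator on $\S^1$
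\begin{equation}\label{frozen}
D\partial_{\alpha\alpha}+a\,(\tau^\perp\cdot n)\,\partial_\alpha+(\tau+\kappa e_1)\cdot p-a\,\tau\cdot n .
\end{equation}
Let $W_a$ be the supremum of all Lipschitz functions $\varphi$ with $\varphi(0)=0$ and $H(x/|x|,\nabla\varphi)\le0$ a.e.

\begin{theorem}\label{thm:linear}
Assume \textbf{(H1)} and that $\nabla V$ and $\nabla^2V$ are bounded.
\begin{itemize}
\item[(i)] If $e^{-V}\rd x$ is finite and satisfies a Poincar\'e inequality, then every stationary state in $L^2(e^V\rd x\,\rd\alpha)$, such as the one built in \cite{BHM}, satisfies \eqref{question} for some $\sigma_1$ and all $\sigma_2<1/2$.
\item[(ii)] Suppose that $\nabla V-a\,x/|x|\to0$ at infinity for a constant $a>0$, and that $\kappa<I_1(a/D)/I_0(a/D)$, where $I_0,I_1$ are the modified Bessel functions. Then there is a unique stationary state, $W_a\ge c|x|$, and $\log F=-(1+o(1))W_a$ at infinity.
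\end{itemize}
\end{theorem}

Several ingredients come from earlier work. The barriers for Theorem \ref{thm:bounds} have the shape of the Lyapunov weights of \cite{KSW,BHM}; we use them for $\opL$ itself and with both signs. Theorem \ref{thm:linear}(ii) uses perturbed test functions \cite{Evans}, in the spirit of the kinetic eikonal equation of \cite{BC}. WKB expansions of invariant densities are classical for elliptic diffusions with small noise, in the region where the quasipotential is smooth \cite{Mikami}. That theory does not apply here. The noise is degenerate and not small, the profile $\Phi_0$ is singular in the inward direction, and the phase loses derivatives on the downstream axis. Theorem \ref{thm:main} rests on an approximate solution that resolves both singularities, and on a coupling that uses the radius as time.

Section \ref{sec:comp} sets up a comparison principle and proves Theorem \ref{thm:bounds}. Section \ref{sec:G} builds the approximate solution. Theorems \ref{thm:main} and \ref{thm:front} are proved in Section \ref{sec:main}, and Theorem \ref{thm:linear} in Section \ref{sec:linear}. A statement holds \emph{at infinity} if it holds for all large $|x|$ and all $\alpha$. Primes on functions of the angle denote $\partial_\theta$.

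\section{Comparison estimates}\label{sec:comp}

\subsection{Barriers and the stationary state}

Write $z=(x,\alpha)$ and $K_R=\{|x|\le R\}\times\S^1$. We have $\opL=\opB-\tau\cdot\nabla V$ with
\[
\opB=D\partial_{\alpha\alpha}+(\tau^\perp\cdot\nabla V)\,\partial_\alpha-(\tau+\kappa e_1)\cdot\nabla_x .
\]
Let $Z_t$ be the diffusion generated by $\opB$. Its position moves at speed at most $2$. Solutions of \eqref{FP} are given by the Feynman-Kac formula
\begin{equation}\label{FK}
e^{t\opL}f(z)=\EE_z[A_tf(Z_t)],\qquad A_t=\exp\Big(-\int_0^t(\tau\cdot\nabla V)(Z_{t'})\,\rd t'\Big).
\end{equation}
This semigroup preserves positivity and mass. All our barriers are $C^1$ in $x$ and $C^2$ in $\alpha$, so It\^o's formula applies to them.

\begin{lemma}\label{lem:local}
Let $V\in C^2$ and $R>0$. For $f\in L^1$, the function $e^{\opL}f$ is continuous. There is $t_R\ge1$ such that, for $f\ge0$,
\[
\sup_{K_R}e^{\opL}f\le C\int_{K_{R+2}}f,\qquad \inf_{K_R}e^{t_R\opL}f\ge c\int_{K_R}f .
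\]
The constants depend on $V$ only through a bound for $|\nabla V|+|\nabla^2V|$ on $K_{R+2t_R}$.
\end{lemma}

\begin{proof}
For $V=0$, H\"ormander's condition holds and the semigroup has a smooth kernel $k_t$. The kernel $k_1$ is bounded below on some product $O\times O'$ of open sets. Since $\kappa<1$, for large $t$ any point of $K_R$ can be steered to $O$, and $O'$ to any point of $K_R$, in time exactly $t$. The support theorem, applied to the process and its adjoint, and the Chapman-Kolmogorov equation give $k_{2t+1}>0$ on $K_R\times K_R$.

For general $V$, the law of $Z$ has the Girsanov density $\exp(\frac1{2D}\int b\,\rd\alpha-\frac1{4D}\int b^2\rd t)$ with respect to the previous case, where $b=\partial_\alpha(\tau\cdot\nabla V)$. By It\^o's formula, $\int b\,\rd\alpha$ is the increment of $\tau\cdot\nabla V$ plus the time integral of a function bounded by $C(|\nabla V|+|\nabla^2V|)$. So this density and $A_t$ lie between two positive deterministic constants, and both inequalities carry over. Continuity is clear for continuous $f$ and extends by density.
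\end{proof}

Stopping \eqref{FK} when $Z$ reaches $K_R$ gives the following comparison principle. Let $f$ be a locally bounded solution of \eqref{FP}, and let $G>0$ satisfy $(\opL+\lambda)G\le0$ on $\{r\ge R\}$. Then
\begin{equation}\label{parabolic}
|f|\le e^{-\lambda t}G\ \text{ on }\{t=0,\,r\ge R\}\cup\{r=R\}\quad\Longrightarrow\quad |f|\le e^{-\lambda t}G\ \text{ on }\{r\ge R\}.
\end{equation}

\begin{lemma}\label{lem:comp}
Suppose that some integrable $\bar G>0$ satisfies $\opL\bar G<0$ at infinity. Then there is a unique stationary state $F$, and it is continuous and positive. Moreover, for positive functions $G_\pm$, the following hold at infinity:
\begin{itemize}
\item[(i)] if $\opL G_+\le0$, then $F\le CG_+$;
\item[(ii)] if $\opL G_-\ge0$ and $G_-=o(\bar G)$, then $F\ge cG_-$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f(0)$ be a bounded, compactly supported probability density. By Lemma \ref{lem:local}, $f(t)$ is bounded on each $K_R$ uniformly in $t$. By \eqref{parabolic}, $f(t)\le CG_+$ at infinity for every $G_+$ as in (i), including $\bar G$. Hence the time averages of $f$ have a weak limit point $F$ in $L^1$. It is a stationary state and satisfies (i).

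By Lemma \ref{lem:local}, a non-negative fixed point of the semigroup is continuous, and is either zero or positive everywhere. If $\tilde F$ is another stationary state, then $(F-\tilde F)_+$ is a fixed point by conservation of mass. As the masses are equal, it vanishes.

For (ii), take $R$ large and $c$ such that $cG_-\le F$ on $\{r=R\}$. Suppose that $M=\sup_{r\ge R}(cG_--F)/\bar G$ is positive. It is then attained at some $z$ with $r>R$. Let $\varsigma$ be the minimum of $1$ and the hitting time of $K_R$. We obtain the contradiction
\[
M\bar G(z)\le\EE_z[A_\varsigma(cG_--F)(Z_\varsigma)]\le M\,\EE_z[A_\varsigma\bar G(Z_\varsigma)]<M\bar G(z).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:bounds}}

\step{1: A family of barriers}
Let $G=e^{-S(x)+\chi(x,\alpha)}$, $q=q[S]$ and $w=w[S]$. Since $\tau^\perp\cdot\nabla V=-a\sin\theta$,
\begin{equation}\label{identity}
\frac{\opL G}{G}=D(\chi''+\chi'^2)-a\sin\theta\,\chi'+a\big(q(1-\cos\theta)+w\sin\theta\big)+\opX S-a-(\tau+\kappa e_1)\cdot\nabla_x\chi ,
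\end{equation}
where $\nabla_x$ is taken at fixed $\alpha$. Assume that $q$ and $w$ are bounded. Take $\chi=-\frac aD\int_0^{\cos\theta}\gamma$, where $\gamma$ is an affine function on $[-1,1]$. By \textbf{(H2)}, $\chi=o(V)$ and $\nabla_x\chi=o(a)$. With $\gamma=\gamma(\cos\theta)$, this gives
\[
\frac{\opL G}{aG}=-\frac aD\,\gamma(1-\gamma)\sin^2\theta+O(|\sin\theta|)+o(1)+\frac{\opX S}a-1+
\begin{cases}\gamma(1)&\text{if }\cos\theta\ge0,\\ 2q-\gamma(-1)&\text{if }\cos\theta<0.\end{cases}
\]
If $\gamma(1-\gamma)$ does not vanish on $[-1,1]$, the first term absorbs the second up to $O(1/a)$. So for $\delta\in(0,1)$ we have, at infinity:
\begin{itemize}
\item[(a)] if $\opX S/a\le1-\delta$ and $\opX S/a+2q\le2-\delta$, the choice $\gamma(1)=\delta/2$, $\gamma(-1)=1-\delta/2$ gives $\opL G<0$;
\item[(b)] if $\opX S/a\ge1+\delta$, the choice $\gamma(1)=-\delta/2$, with $-\gamma(-1)$ large, gives $\opL G>0$.
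\end{itemize}

\step{2: Proof of \eqref{question}}
For $S=\sigma V$ we have $q=1-\sigma$ and $\opX S/a\in[\sigma(1-\kappa),\sigma(1+\kappa)]$. So (a) applies when $0<\sigma<1/(1+\kappa)$, and (b) applies when $\sigma>1/(1-\kappa)$. Following the gradient flow of $V$ downwards shows that $V/|x|\to\infty$. Hence the barrier $\bar G=e^{-(1/3+o(1))V}$ obtained for $\sigma=1/3$ is integrable, and Lemma \ref{lem:comp} gives the first assertion. We keep this $\bar G$ in what follows.

\step{3: Pursuit curves}
Assume \textbf{(H3)}. Along a pursuit curve, $\rd\psi/\rd\log r=-g(\psi)$, where $g(\psi)=\kappa\sin\psi/(1+\kappa\cos\psi)$. For $\Psi=\Psi(\rho;r,\psi)$ and $\rho\le r$, it follows that
\begin{equation}\label{flow}
\partial_\psi\Psi=\frac{g(\Psi)}{g(\psi)},\qquad
\frac{\sin\Psi}{\sin\psi}=\exp\int_\rho^r\frac{\kappa\cos\Psi(\rho')}{1+\kappa\cos\Psi(\rho')}\,\frac{\rd\rho'}{\rho'}\le\Big(\frac r\rho\Big)^{\nu}.
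\end{equation}
We also have $\log\partial_\psi\Psi=\int_\rho^rg'(\Psi)\,\rd\rho'/\rho'$. Differentiating this once more, we obtain
\begin{equation}\label{flow2}
0<\partial_\psi\Psi\le C(r/\rho)^\nu,\qquad|\sin\psi\,\partial_\psi\Psi|\le C,\qquad|\partial_{\psi\psi}\Psi|\le C(r/\rho)^{2\nu}.
\end{equation}
Differentiating \eqref{defW} now shows that $|\partial_\psi W|\le Cra$ and $\sin\psi\,\partial_\psi W\ge0$. The equation $\opX W=a$ reads
\[
(1+\kappa\cos\psi)\,\partial_rW=a+\frac{\kappa\sin\psi}r\,\partial_\psi W .
\]
Hence $q[W]$ and $w[W]$ are bounded, and $q[W]\le\nu$.

Take $S=\sigma W$ with $\sigma>0$. Then $\opX S/a=\sigma$ and $\opX S/a+2q\le2-\sigma(1-2\nu)$. So (a) applies for $\sigma<1$ and (b) for $\sigma>1$. Since $W\ge V/2-C$, Lemma \ref{lem:comp} gives $\log F\sim-W$. Finally $W(\pm re_1)=(V(r)-V(R_0))/(1\pm\kappa)$, so the thresholds are optimal.\qed

\section{The approximate stationary state}\label{sec:G}

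We now assume \textbf{(H1)} and \textbf{(H4)}. Set $m=s-1$, $\eta=D/a$ and $N=\lfloor1/m\rfloor+1$, so that $Nm>1$. The parameter $\lambda$ below is needed only for Theorem \ref{thm:front}.

\begin{proposition}\label{prop:G}
For each $\lambda\in\RR$ there are $\eps>0$ and smooth functions $G_\lambda>0$ and $\Xi_\lambda$, defined at infinity, such that
\[
G_\lambda=(1+o(1))\,\Phi\,e^{-S_\lambda},\qquad|\Xi_\lambda|\le Cr^{-\eps}G_\lambda,\qquad(\opL+\lambda)\Xi_\lambda\le-|(\opL+\lambda)G_\lambda| .
\]
Here $S_0=S$ and $S_\lambda=S-\lambda T+O(\Delta)$.
\end{proposition}

In particular $G_\lambda+\Xi_\lambda$ is a supersolution and $G_\lambda-\Xi_\lambda$ a subsolution for $\opL+\lambda$, and both are equivalent to $G_\lambda$.

\subsection{Proof of Proposition \ref{prop:G}}

\step{1: Expansion in the fibre angle}
Regard $q,w,\eta$ as parameters. For a positive function $P(\theta)$, let
\[
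\mathcal E[P]:=\frac{\eta P''-\sin\theta\,P'}{P}+q(1-\cos\theta)+w\sin\theta .
\]
When $\chi=\log P$, the first three terms of \eqref{identity} equal $a\,\mathcal E[P]$. Define recursively
\[
\phi_0=q\tan\frac\theta2+w,\qquad
h_j=\Big(\phi_j'+\sum_{i=0}^j\phi_i\phi_{j-i}\Big)\Big|_{\theta=0},\qquad
\phi_{j+1}=\frac{\phi_j'+\sum_{i=0}^j\phi_i\phi_{j-i}-h_j}{\sin\theta}.
\]
The $\phi_j$ are smooth on $(-\pi,\pi)$ and polynomial in $(q,w)$. By the symmetry $(\theta,w)\mapsto(-\theta,-w)$, the $h_j$ are polynomials in $q$ and $w^2$. For instance $h_0=q/2+w^2$, and $h_1=q(1+2q)/8$ when $w=0$. From now on
\[
\chi:=\sum_{j=0}^N\eta^j\int_0^\theta\phi_j,\qquad h:=\sum_{j=0}^{N-1}\eta^jh_j .
\]
By construction $e^\chi=\Phi_0(1+O(\eta))$ on compact subsets of $(-\pi,\pi)$, and
\begin{equation}\label{WKB}
\mathcal E[e^\chi]=\eta h+\eta^{N+1}E(\theta,q,w,\eta),
\end{equation}
where $E$ is smooth for $|\theta|<\pi$.

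\step{2: The phase}
For a function $U(x)$, set $\mathcal N(U)=-Dh(q[U],w[U],\eta)+\kappa\,w[U]\sin\psi/r$. We define
\begin{equation}\label{iteration}
S^0_\lambda=W,\qquad S_\lambda^{j+1}=W+\opX^{-1}\big(\mathcal N(S_\lambda^j)-\lambda\big),\qquad S_\lambda=S_\lambda^N,\qquad S=S_0 .
\end{equation}
By \eqref{flow2}, each $\psi$-derivative may cost a factor $r^\nu$ near the downstream axis. We therefore estimate the iteration with derivatives that degenerate on the axis.

All the functions in \eqref{iteration} are functions of $r$ and $\xi=\cos\psi$. In these variables
\[
\opX=(1+\kappa\xi)\Big(\partial_r+\frac1r\opY\Big),\qquad\opY=Y(\xi)\,\partial_\xi,\qquad Y(\xi)=\frac{\kappa(1-\xi^2)}{1+\kappa\xi}.
\]
Let $\Sigma^\mu$ be the set of smooth $f$ on $[R_0,\infty)\times[-1,1]$ such that $(r\partial_r)^i\opY^jf=O(r^\mu)$ for all $i,j$. Let $\Sigma_*^\mu=\{f\in\Sigma^\mu:\partial_\xi f\in\Sigma^\mu\}$. We claim that
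\begin{equation}\label{mapping}
\opX^{-1}:\Sigma^{\mu-1}\to\Sigma^\mu\quad\text{for }\mu>0,\qquad\qquad\opX^{-1}:\Sigma_*^{\mu-1}\to\Sigma_*^\mu\quad\text{for }\mu>2\nu .
\end{equation}
Indeed, $\opY$ commutes with its own flow, so it passes under the integral \eqref{defW}. Radial derivatives are then read from the equation $\opX(\opX^{-1}f)=f$. This proves the first claim. For the second, $\partial_\xi$ produces under the integral the factor $J=Y(\cos\Psi)/Y(\xi)$. By \eqref{flow}, $J\le C(r/\rho)^{2\nu}$. Also $\opY J=(Y'(\cos\Psi)-Y'(\xi))J$, so $\opY^jJ=O(J)$ for all $j$. We conclude with $\int_{R_0}^r\rho^{\mu-1}(r/\rho)^{2\nu}\rd\rho\le Cr^\mu$.

Let $U\in\Sigma_*^s$. Then $q[U]\in\Sigma_*^0$, and $w[U]=-p\sin\psi$ with $p=\partial_\xi U/(ra)\in\Sigma^0$. Therefore $w^2=(1-\xi^2)p^2$ and $w\sin\psi=-(1-\xi^2)p$ belong to $\Sigma_*^0$, and so does $\mathcal N(U)$. Since $2\nu<1<s$, \eqref{mapping} gives $W\in\Sigma_*^s$ and, by induction, $S^j_\lambda-W\in\Sigma_*^1$. Writing $(q,w)$ for $(q[S_\lambda],w[S_\lambda])$ from now on, we deduce
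\begin{equation}\label{qw}
|q-q[W]|+|w-w[W]|\le\frac Ca,\qquad|\nabla q|+|\nabla w|\le\frac Cr,\qquad|w|\le C|\sin\psi| .
\end{equation}
The first bound holds for every iterate. So $S_\lambda-S=\opX^{-1}(-\lambda+O(1/a))=-\lambda T+O(\Delta)$.

If $U,\tilde U\in\Sigma_*^s$ and $U-\tilde U\in\Sigma^\mu$, then $q[U]-q[\tilde U]$ and $(1-\xi^2)(p-\tilde p)$ lie in $\Sigma^{\mu-s}$. Hence so does $\mathcal N(U)-\mathcal N(\tilde U)$. By \eqref{mapping} and induction, $S_\lambda^{j+1}-S_\lambda^j\in\Sigma^\mu$ for all $j\le N-1$ and $\mu>1-jm$. For $j=N-1$ we may take $\mu<m$. This yields, for some $0<\eps<\min(1,m/2,Nm-1)$,
\begin{equation}\label{phase}
\opX S_\lambda=a-\lambda-Dh(q,w,\eta)+\frac{\kappa w\sin\psi}r+O(r^{-1-\eps}).
\end{equation}

\step{3: The layer around the inward direction}
Let $y=\theta-\pi$ modulo $2\pi$. For $0<|y|\le2\pi/3$ we have $\Phi_0=e^{\beta}K_0$, where
\[
\beta(y)=-2q\log\frac{\sin(y/2)}{y}+wy,\qquad K_0(y)=|y|^{-2q}e^{-\pi w\operatorname{sign}y}.
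\]
The function $\beta$ is smooth. Let $K$ be the convolution on $\RR$ of $K_0$ with the Gaussian of variance $\eta$; it is well defined for $q<1/2$. Scaling and the heat equation give
\[
\eta K''+yK'+2qK=0 .
\]
Put $d=\pi-|\theta|+\sqrt\eta$. The following estimates are uniform for $(q,w)$ in compact subsets of $\{q<1/2\}$. By scaling, $K\asymp d^{-2q}$ and $|K^{(j)}|\le Cd^{-j}K$. Away from $y=0$, $K=K_0(1+O(\eta))$ together with its derivatives. Using $\sin y\,\beta'=-q(1+\cos y)+2q\sin y/y+w\sin y$, we find
\[
\mathcal E[e^\beta K]=\eta\Big(\beta''+\beta'^2+2\beta'\frac{K'}K\Big)+\eta\Big(1-\frac{\sin y}y\Big)\frac{K''}K=O(\eta/d).
\]

Fix a smooth cut-off $\vartheta(\theta)\in[0,1]$, equal to $1$ for $|\theta|\le\pi/3$ and to $0$ for $|\theta|\ge2\pi/3$. Define
\[
P(\theta;q,w,\eta)=\vartheta\,e^\chi+(1-\vartheta)\,e^\beta K .
\]
In the overlap both pieces equal $\Phi_0(1+O(\eta))$ in $C^2$, and $\mathcal E[\Phi_0]=O(\eta)$ there. So on the whole circle
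\begin{equation}\label{Pbounds}
\begin{gathered}
P\asymp d^{-2q},\qquad|P'|\le CP/d,\qquad\mathcal E[P]=O(\eta/d),\\
|\partial_qP|+|\partial_wP|+|\eta\,\partial_\eta P|\le C(1+|\log d|)P .
\end{gathered}
\end{equation}
We set $G=G_\lambda:=e^{-S_\lambda}P(\theta;q,w,\eta)$.

Let us check that $P\sim\Phi$ uniformly. By \eqref{qw} and \eqref{Pbounds}, replacing $(q,w)$ by $(q[W],w[W])$ changes $\log P$ by $O(a^{-1}\log a)$. In the Gaussian convolutions defining $K$ and $\Phi$, displacements larger than $\eta^{1/4}$ contribute less than any power of $\eta$. Over smaller displacements, $e^\beta$ varies by a factor $1+o(1)$, and so does $\Phi_0$ away from $\pm\pi$. Hence $P\sim\Phi$.

We now compute the residual from \eqref{identity}. Its last term is
\[
-(\tau+\kappa e_1)\cdot\nabla_x\log P=\frac{\sin\theta-\kappa\sin\psi}{r}\,\frac{P'}P+\big(\text{terms containing }\nabla q,\nabla w,\nabla\eta\big).
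\]
By \eqref{qw} and \eqref{Pbounds} it is $O(1/(rd))$. For $|\theta|\le\pi/3$ it equals $-\kappa w\sin\psi/r+O((|\theta|+\eta)/r)$, because $\chi(0)=0$ and $\chi'(0)=w+O(\eta)$. Combining this with \eqref{WKB} and \eqref{phase}, we obtain
\begin{equation}\label{residual}
\frac{|(\opL+\lambda)G|}G\le C\begin{cases}r^{-1-\eps}+|\theta|/r&\text{if }|\theta|\le\pi/3,\\ 1/d&\text{everywhere.}\end{cases}
\end{equation}

\step{4: The corrector}
Fix $0<\delta<1/2-\nu$, and let $\hat G=e^{-S_\lambda}P(\theta;q+\delta,w,\eta)$ and $\zeta=\sin^2(\theta/2)$. By Step 3,
\[
\hat G\asymp d^{-2\delta}G,\qquad(\opL+\lambda)\hat G=\big(-2\delta a\zeta+O(1/d)\big)\hat G .
\]
For an integer $k\ge1$ set $\Theta_k=\zeta^k\hat G$. We have $\sin\theta\,(\zeta^k)'=2k\zeta^k(1-\zeta)$, $|\sin\theta\,\hat G'|\le C\hat G$ and $1/d\le C\sqrt a$. Therefore, at infinity,
\[
\frac{(\opL+\lambda)\Theta_k}{\hat G}\le\zeta^k\big(-2\delta a\zeta-2ka(1-\zeta)+C\sqrt a\big)+C\zeta^{k-1}\le-\tfrac32\delta a\zeta^k+C\zeta^{k-1}.
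\]
The last term is at most $\frac12\delta a\zeta^k$ unless $\zeta\le C/a$, in which case $\hat G\asymp G$. Thus
\begin{equation}\label{Theta}
(\opL+\lambda)\Theta_k\le-\delta a\,\Theta_k+C_ka^{1-k}G,\qquad c\,\zeta^kG\le\Theta_k\le Ca^\delta G .
\end{equation}

Fix $k$ with $a^{1-k}=o(r^{-1-\eps})$, and define
\[
\Lambda=r^{-1-\eps}G+\frac{\sqrt a}r\,\Theta_1+a^{\frac12-\delta}\,\Theta_k,\qquad
\tilde\Xi=-r^{-\eps}G+\frac{1}{r\sqrt a}\,\Theta_1+a^{-\frac12-\delta}\,\Theta_k .
\]
Since $|\theta|\le C(\sqrt a\,\zeta+a^{-1/2})$ and $1/d\le Ca^{1/2-\delta}d^{-2\delta}$, \eqref{residual} gives $|(\opL+\lambda)G|\le C\Lambda$. Next, $\opB r=-(\cos\theta+\kappa\cos\psi)\le-(1-\kappa)+2\zeta$. Hence
\[
(\opL+\lambda)(-r^{-\eps}G)\le-\eps(1-\kappa)\,r^{-1-\eps}G+o(\Lambda).
\]
By \eqref{Theta}, the other two terms of $\tilde\Xi$ contribute at most
\[
-\frac\delta2\Big(\frac{\sqrt a}r\,\Theta_1+a^{\frac12-\delta}\,\Theta_k\Big)+o(r^{-1-\eps}G).
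\]
So $(\opL+\lambda)\tilde\Xi\le-c\Lambda$. Also $|\tilde\Xi|\le Cr^{-\eps}G$ by \eqref{Theta}. A large constant multiple of $\tilde\Xi$ is the required $\Xi_\lambda$.\qed

\section{Behaviour at infinity and relaxation}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}

Take $\lambda=0$, and write $G=G_0$, $\Xi=\Xi_0$ and $u=F/G$. Since $G\le e^{-V/2+O(r)}=o(\bar G)$, Lemma \ref{lem:comp} applied to $G\pm\Xi$ gives
\begin{equation}\label{twosided}
c\le u\le C\qquad\text{at infinity.}
\end{equation}
It remains to show that $u$ is asymptotically a function of the label.

\step{1: An approximate mean value property}
In this subsection $Z_t$ denotes the diffusion with generator $\opB^G=\opB+2D(G'/G)\,\partial_\alpha$, stopped at a large radius $\rho$. With $v=\cos\theta+\kappa\cos\psi$, it solves
\begin{equation}\label{SDE}
\rd r=-v\,\rd t,\qquad\rd\psi=\frac{\kappa\sin\psi-\sin\theta}r\,\rd t,\qquad\rd\theta=(b-a\sin\theta)\,\rd t+\sqrt{2D}\,\rd B_t,
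\end{equation}
where $b=2DP'/P+(\sin\theta-\kappa\sin\psi)/r$. For $|\theta|\le\pi/3$, \eqref{qw} shows that $b$ is bounded and Lipschitz in $(\psi,\theta)$, uniformly in $r$.

By \eqref{FK} and Girsanov's theorem, $u(Z_t)\exp\int_0^t\opL G/G$ is a martingale. Hence so is $u(Z_t)+\int_0^tu\,\opL G/G$. On the other hand, Proposition \ref{prop:G} gives
\[
\opB^G(\Xi/G)=\frac{\opL\Xi}G-\frac\Xi G\,\frac{\opL G}G\le-\frac{|\opL G|}{2G}.
\]
So $\EE_z\int_0^\varsigma|\opL G|/G\le C\rho^{-\eps}$ for every bounded stopping time $\varsigma$ that does not exceed the hitting time of radius $\rho$. With \eqref{twosided}, this yields
\begin{equation}\label{mean}
|u(z)-\EE_zu(Z_\varsigma)|\le C\rho^{-\eps}.
\end{equation}

\step{2: Alignment}
By \eqref{Theta} and \eqref{residual}, $\opB^G(\Theta_1/G)\le-\frac\delta2a\,\Theta_1/G+C$. Therefore $\EE_z\zeta(Z_1)\le C/a$, whatever the initial angle. In particular,
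\begin{equation}\label{align1}
|\theta|\le a^{-2/5}\ \text{ at time }1,\ \text{ with probability tending to $1$ as }|x|\to\infty .
\end{equation}
Next let $0<\gamma<\gamma'<1/2$. We claim that if $|\theta|\le a^{-\gamma'}$ initially, then
\begin{equation}\label{align2}
|\theta|<a^{-\gamma}\ \text{ until $r$ reaches $\rho$, with probability at least }1-C/\rho .
\end{equation}
As long as $|\theta|\le a^{-\gamma}$, we have $v\ge(1-\kappa)/2$ and, for an integer $k\ge1$,
\[
\opB^G\big(a^{2k\gamma}\theta^{2k}\big)\le a^{2k\gamma}\big(-ka\theta^{2k}+C\theta^{2k-2}\big)\le Ca^{1-k(1-2\gamma)} .
\]
The probability of reaching $|\theta|=a^{-\gamma}$ is thus at most $Ca(\rho)^{-2k(\gamma'-\gamma)}+C\int_\rho^\infty a^{1-k(1-2\gamma)}\rd r$. Taking $k$ large proves \eqref{align2}.

\step{3: The process follows a pursuit curve}
Let $R_0\le r_1\le r_2\le|x|-3$. We claim that, with probability $1-o(1)$, the process reaches the circle $r=r_2$ at a point $(x',\alpha')$ such that
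\begin{equation}\label{label}
|\theta'|\le a(r_2)^{-1/3},\qquad\Psi(r_1;x')=\Psi(r_1;x)+o(1).
\end{equation}
Here $o(1)$ refers to $r_2\to\infty$, uniformly in $r_1$ and in the starting point.

During the first unit of time, $\Psi(r_1;\cdot)$ changes by $O(r^{\nu-1})$, by \eqref{flow2}. By \eqref{align1} and \eqref{align2}, we may afterwards stop the process if $|\theta|$ reaches $a^{-1/3}$; this happens with probability $o(1)$. To remove the fast term $\sin\theta/r$ from the equation for $\psi$, differentiate \eqref{WKB} in $w$:
\[
\big[\eta\,\partial_{\theta\theta}+(2\eta\chi'-\sin\theta)\,\partial_\theta\big]\partial_w\chi=-\sin\theta+\eta\,\partial_wh+O(\eta^{N+1}).
\]
Since $h$ is even in $w$, \eqref{qw} gives $\partial_wh=O(|\sin\psi|)$. So $\tilde\psi:=\psi-\partial_w\chi/(ra)$ satisfies
\[
\rd\tilde\psi=\Big[\frac{\kappa\sin\psi}r+O\Big(\frac{|\sin\psi|}{ra}+\frac1{r^2a}\Big)\Big]\rd t+O\Big(\frac1{ra}\Big)\rd B_t .
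\]
We apply It\^o's formula to $\Psi(r_1;r,\tilde\psi)$, using \eqref{flow2} and
\[
r\partial_r\Psi=g\,\partial_\psi\Psi,\qquad\kappa\sin\psi-v\,g(\psi)=(1-\cos\theta)\,g(\psi),\qquad\tilde\psi-\psi=O\Big(\frac1{ra}\Big).
\]
The drift is $O(r^{-1}a^{-2/3}+r^{2\nu-2})$, and the quadratic variation grows at rate $O(r^{2\nu-2})$. Both are integrable in $r$ at infinity because $2\nu<1$. As $r$ decreases at speed at least $(1-\kappa)/2$, this proves \eqref{label}.

\step{4: Coupling}
Let $z_j,z_j'$ be points on a common circle of radius $r_j\to\infty$, both with $|\theta|\le a^{-1/3}$. We claim that $u(z_j)-u(z_j')\to0$ in each of the following cases:
\[
\text{(A)}\quad r_j^\nu|\psi_j-\psi_j'|\to0;\qquad\qquad\text{(B)}\quad\psi_j,\psi_j'\in[3\pi/4,5\pi/4].
\]
Fix a large $\rho$. Stop each process at $r=\rho$, or earlier if $|\theta|=a^{-1/4}$. By \eqref{align2}, early stopping has probability at most $C/\rho$. Use $\ell=r_j-r$ as time, and let $\varpi=\psi+\kappa\sin\psi$. Then \eqref{SDE} becomes
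\[
\rd\varpi=\frac{\kappa\sin\psi+e(\psi,\theta)}r\,\rd\ell,\qquad\rd\theta=\frac{b-a\sin\theta}v\,\rd\ell+\sqrt{2D/v}\;\rd B_\ell,
\]
where $e$ is smooth for small $\theta$ and $e(\psi,0)=0$. Drive the two copies by the same Brownian motion, and let $\hat\varpi,\hat\theta$ be the differences of their coordinates.

The derivative of $\kappa\sin\psi$ with respect to $\varpi$ is $\kappa\cos\psi/(1+\kappa\cos\psi)$. It is at most $\bar\nu:=\nu$ in case (A). In case (B) the interval $[3\pi/4,5\pi/4]$ is invariant, because $\theta$ is small, and on it the derivative is at most $\bar\nu:=-\kappa/2$. Moreover $\partial_\psi e$ and $\partial_\psi(\sin\theta/v)$ are $O(a^{-1/4})$, and $\partial_\theta(\sin\theta/v)\ge1/3$. Hence
\begin{align*}
\text{drift of }\hat\varpi^2&\le r^{-1}\big[(2\bar\nu+Ca^{-1/4})\,\hat\varpi^2+C|\hat\varpi\hat\theta|\big],\\
\text{drift of }\hat\theta^2&\le-\tfrac23a\,\hat\theta^2+Ca^{3/4}|\hat\varpi\hat\theta|+C(\hat\theta^2+\hat\varpi^2)\le-\tfrac12a\,\hat\theta^2+Ca^{1/2}\hat\varpi^2 .
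\end{align*}
By Young's inequality, $Q=\hat\varpi^2+\hat\theta^2/(ra^{3/4})$ has drift at most $(2\bar\nu+Ca^{-1/4})\,Q/r$. Since $\int^\infty a^{-1/4}\rd r/r<\infty$,
\[
\EE\big[Q|_{r=\rho}\,;\ \text{no early stopping}\big]\le C_\rho\,r_j^{2\bar\nu}\big(|\psi_j-\psi_j'|^2+r_j^{-1}\big).
\]
The right-hand side tends to $0$ in both cases. The function $u$ is uniformly continuous on $\{r=\rho\}$. So \eqref{twosided} and \eqref{mean} give $\limsup_j|u(z_j)-u(z_j')|\le C\rho^{-\eps}$. Letting $\rho\to\infty$ proves the claim.

\step{5: Putting the previous steps together}
Let $z_j,z_j'$ be any two sequences tending to infinity whose labels converge to the same $\omega_*$. We show that $u(z_j)-u(z_j')\to0$.

Suppose first that $\omega_*\in(-\pi,\pi)$. Along curves with label near $\omega_*$, $\Psi(\rho)$ tends to $0$ at least like a negative power of $\rho$. The integral in \eqref{flow}, taken from $R_0$, is then $\nu\log r+O(1)$. So $\partial_\psi\omega\ge cr^\nu$ on these curves. Apply Step 3 to both sequences with $r_1=R_0$ and $r_2=r_j:=\min(|x_j|,|x'_j|)-3$. With probability tending to $1$, the two arrival points have labels $\omega_*+o(1)$, and hence satisfy (A).

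If $\omega_*=\pi$, choose $r_j\to\infty$ so slowly that $\Psi(r_j;x_j)$ and $\Psi(r_j;x_j')$ still tend to $\pi$. Step 3 with $r_1=r_2=r_j$ then gives arrival points satisfying (B).

Step 4 holds for arbitrary sequences, so it holds uniformly over these arrival points. In both cases, \eqref{mean} with $\rho=r_j$ and \eqref{twosided} give $u(z_j)-u(z_j')\to0$.

Consequently $u(z)$ has a limit $\Omega(\omega_*)\in[c,C]$ as $|x|\to\infty$ and $\omega(x)\to\omega_*$. A diagonal argument shows that $\Omega$ is continuous. By compactness of $\S^1$, $u-\Omega(\omega)\to0$ uniformly. Since $G\sim\Phi e^{-S}$, this proves \eqref{equiv}.\qed

\begin{proof}[Proof of Remark \ref{rem:quad}]
We have $\opX(|x|^2/4)=(r+\kappa x_1)/2$ and $\opX((1-\kappa^2)T^2/4)=(r-\kappa x_1)/2$. So the stated formula differs from $W$ by a continuous function of the label. On the half-axes $w=0$, the label is constant, and $\eta=D/r$. Equation \eqref{phase} reads
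\[
(1+k)(1-q)=1-\frac{\eta q}2-\frac{\eta^2q(1+2q)}8+O(r^{-2-\eps}).
\]
Its solution is $q=\frac k{1+k}+\frac{k\eta}{2(1+k)^2}+\frac{3k\eta^2}{8(1+k)^2}+O(r^{-2-\eps})$. Integrating $\partial_rS=r(1-q)$ gives \eqref{axis}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:front}}

Let $U_\lambda=G_\lambda+\Xi_\lambda$. By Proposition \ref{prop:G} and \eqref{twosided}, at infinity,
\begin{equation}\label{Ulambda}
(\opL+\lambda)U_\lambda\le0,\qquad U_\lambda/F=e^{\lambda T+O(\Delta)} .
\end{equation}
Note that $T\ge|x|/2$ and $\Delta=o(|x|)$.

We first prove local exponential convergence. The operators $P_t\varphi=e^{t\opL}(F\varphi)/F$ form a Markov semigroup with invariant density $F$. Extend $U_1$ to a smooth positive function on the whole space. Then $\opL U_1\le-U_1+CF$. So $\mathcal V=U_1/F$ satisfies $P_t\mathcal V\le e^{-t}\mathcal V+C$, and its sublevel sets are compact. By Lemma \ref{lem:local}, $P_{t_R}\varphi\ge c\int_{K_R}F\varphi$ on $K_R$ for $\varphi\ge0$.

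Harris' theorem \cite{HM} states that such a drift condition, with such a minorisation on a large enough sublevel set, implies
\[
\Big|P_t\varphi-\int F\varphi\Big|\le Ce^{-\lambda_0t}(1+\mathcal V)\,\|\varphi\|_\infty
\]
for some $\lambda_0>0$. Taking $\varphi=f(0)/F$, we obtain $|f(t)-F|\le C_Re^{-\lambda_0t}$ on each $K_R$.

By \eqref{Ulambda}, $|f(0)-F|\le CU_{\lambda_0}$ at infinity. So \eqref{parabolic} gives $|f(t)-F|\le Ce^{-\lambda_0t}U_{\lambda_0}$ at infinity, which is the first estimate. Since $f(0)$ has compact support and $f$ is locally bounded uniformly in time, \eqref{parabolic} also gives $f(t)\le C_\lambda e^{\lambda t}U_{-\lambda}$ at infinity, which is the second. On compact sets both estimates follow from the local convergence.\qed

\section{Bounded potential gradients}\label{sec:linear}

We prove Theorem \ref{thm:linear}. The constants of Lemma \ref{lem:local} are now uniform under translations. Combining its two inequalities, every stationary state satisfies
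\begin{equation}\label{Harnack}
F(x,\alpha)\le C\int_{B(x,2)\times\S^1}F,\qquad|\log F(x,\alpha)-\log F(x',\alpha')|\le C(1+|x-x'|).
\end{equation}

\step{1: Proof of (i)}
The first bound in \eqref{Harnack} and the Cauchy-Schwarz inequality give $F\le Ce^{-V/2}$. The second gives $F\ge ce^{-C|x|}$. The Poincar\'e inequality implies that $e^{\delta|x|-V}$ is integrable for some $\delta>0$ \cite[Section 4.4]{BGL}. As $V$ is Lipschitz, $V\ge\delta|x|-C$, and \eqref{question} follows.

\step{2: The upper bound in (ii)}
Here $n=x/|x|$. The operator \eqref{frozen} is self-adjoint in $L^2(e^{a\tau\cdot n/D}\rd\alpha)$. Its principal eigenvalue $H$ and its normalised positive eigenfunction $\phi(n,p,\alpha)$ are smooth in $(n,p)$. By the variational formula, $H$ is convex in $p$. Testing with a function concentrated near $\tau=p/|p|$ gives $H\ge\frac{1-\kappa}2|p|-C$. At $p=0$ the eigenfunction is $e^{-a\tau\cdot n/D}$, so that
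\[
H(n,0)=0,\qquad\nabla_pH(n,0)=\kappa e_1-\frac{I_1(a/D)}{I_0(a/D)}\,n .
\]
By the assumption on $\kappa$, $H(n,\delta n)\le-c$ for some $\delta,c>0$. Hence $\delta|x|\le W_a\le C|x|$, and $W_a$ is homogeneous of degree one.

For a smooth $\varphi$ with bounded gradient, the function $G=e^{-\varphi}\phi(n,\nabla\varphi,\alpha)$ satisfies, at infinity,
\begin{equation}\label{ptf}
\opL G/G=H(n,\nabla\varphi)+O(|\nabla^2\varphi|)+o(1).
\end{equation}
Taking $\varphi=\delta|x|$ in Lemma \ref{lem:comp} gives existence and uniqueness of $F$. Now let $\varphi$ be any function admissible in the definition of $W_a$, and let $\eps\in(0,1)$. Mollify $(1-\eps)\varphi+\eps\delta|x|$ at scale $\ell$. By convexity, the right-hand side of \eqref{ptf} for the mollified function is at most $-\eps c+C/\ell+o(1)$, which is negative for large $\ell$. Lemma \ref{lem:comp}(i) gives
\begin{equation}\label{upper}
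-\log F\ge(1-\eps)\varphi+\eps\delta|x|-C .
\end{equation}

\step{3: The lower bound in (ii)}
By \eqref{Harnack}, the functions $-\ell^{-1}\log F(\ell x,\alpha)$ converge locally uniformly, along subsequences $\ell\to\infty$, to Lipschitz functions $U(x)$ with $U(0)=0$. By \eqref{upper}, $U\ge W_a$. It remains to show that $U$ is admissible.

Let $U$ be differentiable at $x_0\ne0$, with gradient $p_0$, and let $n_0=x_0/|x_0|$. Suppose that $H(n_0,p_0)>0$. Choose $\varphi\in C^1$ with $\nabla\varphi(x_0)=p_0$ such that $U-\varphi$ has a strict local maximum at $x_0$. For a small closed ball $\mathcal B$ around $x_0$ and large $\ell$, the function $G=e^{-\ell\varphi(x/\ell)}\phi(n_0,p_0,\alpha)$ satisfies $\opL G>0$ on $\ell\mathcal B\times\S^1$. Along the subsequence, the minimum of $F/G$ on this set is attained at a point $z$ at distance more than $2$ from the boundary. Then
\[
F(z)=e^{\opL}F(z)\ge\frac{F(z)}{G(z)}\,e^{\opL}G(z)>F(z),
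\]
a contradiction. So $U=W_a$ for every subsequence, which proves (ii).\qed

\section{Concluding remarks}

Theorem \ref{thm:main} makes the natural space $L^2(F^{-1}\rd x\,\rd\alpha)$ explicit, up to equivalence of norms. It also shows that the belt is a singular perturbation at infinity. However small $\kappa$ is, $Fe^{V}$ tends to infinity downstream and to zero upstream. Moreover the distribution of the fibre angle does not become uniform: it has a peak in the inward direction on the downstream axis, and a dip on the upstream axis.

Three points remain open. The function $\Omega$ depends on the potential near the origin, and we have no formula for it. The rate $\lambda_0$ of Theorem \ref{thm:front} comes from a compactness argument and is not explicit. For $s=1$ we have determined the exponent but not the prefactor. The characteristics of $H$ then depend on the momentum, and an equivalent would require information on the regularity of $W_a$.

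\end{document}
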